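\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Fix}{Fix}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title[A short proof of growth tightness]{A short proof of growth tightness for cocompact actions on Gromov hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Sabourau's theorem that a proper cocompact isometric action of a non-elementary group on a proper geodesic hyperbolic space is growth tight.
An infinite normal subgroup contains two elements with finite common centralizer.
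By the pigeonhole principle, this makes the balls of radius~$R$ in the quotient smaller than those of the group by a factor of order at least~$\sqrt{R}$.
Two elementary counts turn this factor into a gap between the exponential growth rates.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of isometries of a metric space~$X$, or more generally a group acting on~$X$ by isometries.
Write $|xy|$ for the distance between two points of~$X$ and fix an origin~$O$.
The formula $d(\alpha,\beta)=|\alpha(O)\beta(O)|$ defines a left-invariant pseudo-distance on~$G$, whose \emph{exponential growth rate} is
\[
\omega(G) = \limsup_{R \to +\infty} \frac{\log \card \{ \alpha \in G \mid d(1,\alpha) \leq R \}}{R}.
\]
For a normal subgroup $N \lhd G$, the distance between cosets defines in the same way the rate~$\omega(G/N)$, which is at most~$\omega(G)$.
One calls~$G$ \emph{growth tight} when $\omega(G/N)<\omega(G)$ for all infinite normal subgroups~$N$.

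This property goes back to R.~Grigorchuk and P.~de~la~Harpe~\cite{grh}.
It was established by G.~Arzhantseva and I.~Lysenok~\cite{al} for word metrics on non-elementary hyperbolic groups, and by A.~Sambusetti for non-elementary free products~\cite{sam02} and for fundamental groups of closed negatively curved manifolds~\cite{sam08}.
The subject of this article is the common generalization of~\cite{al} and~\cite{sam08} due to S.~Sabourau~\cite{sab}.

\begin{definition}
A geodesic space is \emph{$\delta$-hyperbolic} if, in every geodesic triangle, each point of a side lies within distance~$\delta$ of one of the two other sides.
(This constant is written~$4\delta$ in~\cite{sab}.)
The space is \emph{proper} if its closed balls are compact.
An action of~$G$ on~$X$ is \emph{proper} if $\{\alpha \in G \mid \alpha(K) \cap K \neq \emptyset\}$ is finite for each compact set~$K$, and \emph{cocompact} if $X/G$ is compact.
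A group is \emph{non-elementary} if none of its cyclic subgroups has finite index.
\end{definition}

\begin{theorem}[\cite{sab}] \label{theo:main}
Suppose that a non-elementary group~$G$ has a proper cocompact isometric action on a proper geodesic $\delta$-hyperbolic space~$X$.
Then $\omega(G/N) < \omega(G)$ for every infinite normal subgroup~$N$ of~$G$.
\end{theorem}

We give a new proof of this theorem.
It also provides an explicit lower bound on the gap, stated in the last section.

\medskip

The earlier proofs that we know in this generality follow one of two schemes.
The first one, due to A.~Sambusetti, embeds into~$G$ a free product of~$\Z_2$ with a net of~$G/N$.
The injectivity of this map is obtained from twisted products in~\cite{sab}, from admissible paths in the work of W.~Yang~\cite{yang14,yang19}, and from an action on a quasi-tree in that of G.~Arzhantseva, C.~Cashen and J.~Tao~\cite{act}.
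The second scheme is due to L.~Ding and W.~Yang~\cite{dy24,dy26}, after the case of free groups treated by L.~Ding and K.~Liu in the appendix of~\cite{dy24}.
It inserts elements of~$N$ at an arbitrary subset of a family of positions along a geodesic, and so produces exponentially many short elements in a coset.
Admissible paths show that these elements are distinct.
The articles \cite{yang14,yang19,act,dy24,dy26} reach far beyond hyperbolic spaces.
Still, even for a hyperbolic space, both schemes require a geometric injectivity argument: one chooses long elements of~$N$, prevents them from cancelling with their neighbors, and locates them in the resulting product.

The proof below has no such step.
It shares with~\cite{dy24} the idea of filling a coset by insertions, but we make only one insertion at a time, and we allow any amount of cancellation.
The reason is algebraic: two positions give the same product only if they differ by an element commuting with the inserted one.
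To our knowledge, this way of proving growth tightness is new.
It involves no axis, projection or quasi-geodesic, and it contains a single thin triangle estimate.
The only results we quote for Theorem~\ref{theo:main} are the textbook facts listed in Theorem~\ref{theo:classical}.

The other ingredients have known origins.
The lower bound on the balls of~$G/N$ is the usual submultiplicativity argument.
The upper bound on the balls of~$G$ is a theorem of M.~Coornaert~\cite{coo}, which we prove again in a few lines.
That the balls of~$G/N$ are negligible compared with those of~$G$ is known for all actions of purely exponential growth with a contracting element, see~\cite{dy24} and also~\cite{cgyz}; we do not use this result.

\begin{notation}
Throughout, $G$ and~$X$ are as in Theorem~\ref{theo:main}.
Set $\|\alpha\| = |O\alpha(O)|$, so that $\|\alpha^{-1}\|=\|\alpha\|$ and $\|\alpha\beta\| \leq \|\alpha\|+\|\beta\|$.
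The ball $B(R)=\{\alpha \in G \mid \|\alpha\| \leq R\}$ is finite by properness.
In particular, $X$ is unbounded, and the ball of radius~$R$ in~$G/N$ consists of the cosets which meet~$B(R)$.
Let $b(R)$ and~$\bar{b}(R)$ be the cardinalities of these two balls, and let $\omega=\omega(G)$ and $\bar{\omega}=\omega(G/N)$.

By cocompactness, we can fix $\Delta>0$ such that, for every $x \in X$, some $\alpha \in G$ satisfies $|x\,\alpha(O)| \leq \Delta$.
We say that such an element \emph{approximates}~$x$.
\end{notation}

\section{Outline of the proof}

We prove three inequalities, valid for all $R \geq 0$, with constants $a,C>0$ and $L \geq 0$ independent of~$R$:
\begin{align*}
e^{\bar{\omega}(R-2\Delta)} & \leq \bar{b}(R) && \text{(Proposition~\ref{prop:lower})}, \\
b(R) & \leq C e^{\omega R} && \text{(Proposition~\ref{prop:upper})}, \\
a \sqrt{R} \; \bar{b}(R) & \leq b(R+L+2\Delta) && \text{(Proposition~\ref{prop:key})}.
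\end{align*}
If $\bar{\omega}$ were equal to~$\omega$, they would force~$\sqrt{R}$ to be bounded.

The third inequality is the main one.
Take $\xi,\eta \in N$ with finite common centralizer.
An element $\gamma \in B(R)$ can be cut as $\gamma=\alpha\beta$ in at least linearly many ways.
Each cut yields two short elements $\alpha\xi\beta$ and~$\alpha\eta\beta$ of the coset~$N\gamma$, and this pair determines the cut up to a bounded ambiguity.
So the number of pairs of short elements of~$N\gamma$ is at least of order~$R$, and the number of short elements is at least of order~$\sqrt{R}$.

\section{Growth of balls in the quotient}

In this section, $N$ is any normal subgroup of~$G$.

\begin{proposition} \label{prop:lower}
The rate~$\bar{\omega}$ is finite, and $\bar{b}(R) \geq e^{\bar{\omega}(R-2\Delta)}$ for every $R \geq 0$.
\end{proposition}

\begin{proof}
Let $r>0$, let $k \geq 1$ be an integer and let $\gamma \in B(kr)$.
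Divide a geodesic from~$O$ to~$\gamma(O)$ into $k$ equal parts, and approximate the division points by $\alpha_0=1,\alpha_1,\dots,\alpha_k=\gamma$.
Then $\gamma$ is the product of the elements $\alpha_{i-1}^{-1}\alpha_i$, which lie in~$B(r+2\Delta)$.
Hence
\begin{equation} \label{eq:sub}
B(kr) \subset B(r+2\Delta)^k.
\end{equation}
Projecting to~$G/N$, we get $\bar{b}(kr) \leq \bar{b}(r+2\Delta)^k$.
As $\bar{b}$ is nondecreasing, letting $k \to \infty$ gives $\bar{\omega} r \leq \log \bar{b}(r+2\Delta)$.
This proves the proposition for $R>2\Delta$.
For $R \leq 2\Delta$, it follows from $\bar{b}(R) \geq 1$.
\end{proof}

Taking $N=\{1\}$ shows that $\omega$ is finite.

\section{Classical facts about hyperbolic groups}

The orbit map is an equivariant quasi-isometry from~$G$, with a word metric, to~$X$.
Thus $G$ is a non-elementary word hyperbolic group, whose boundary is the boundary at infinity~$\partial X$.
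We use the following standard properties of such groups, see~\cite{gro} and~\cite[Ch.~8]{gh}.

\begin{theorem} \label{theo:classical}
\mbox{ }
\begin{enumerate}
\item Every infinite subgroup of~$G$ has an element of infinite order. \label{c1}
\item If $\xi \in G$ has infinite order, its fixed set $\Fix(\xi) \subset \partial X$ consists of exactly two points. \label{c2}
\item The group~$G$ preserves no pair of points of~$\partial X$, and it contains a free subgroup of rank two. \label{c3}
\end{enumerate}
\end{theorem}

If $B(r)$ contains a basis of this free subgroup, then $b(kr) \geq 2^k$ for all~$k$.
Therefore $\omega>0$.

\begin{lemma} \label{lem:Z}
Every infinite normal subgroup~$N$ of~$G$ contains two elements $\xi$ and~$\eta$ whose common centralizer
\[
Z = \{ \zeta \in G \mid \zeta\xi=\xi\zeta \text{ and } \zeta\eta=\eta\zeta \}
\]
is finite.
\end{lemma}

\begin{proof}
By~\eqref{c1}, there is $\xi \in N$ of infinite order.
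By~\eqref{c2} and~\eqref{c3}, some $\theta \in G$ does not preserve the pair~$\Fix(\xi)$.
Set $\eta=\theta\xi\theta^{-1} \in N$.
Then $\Fix(\xi) \cup \Fix(\eta)$ has at least three points.
Each $\zeta \in Z$ preserves both pairs $\Fix(\xi)$ and~$\Fix(\eta)$, so $\zeta^2$ fixes all these points.
By~\eqref{c2}, $\zeta$ has finite order.
By~\eqref{c1}, $Z$ is finite.
\end{proof}

\section{Counting factorizations}

In this section, we prove the upper bound of~\cite[Th\'eor\`eme~7.2]{coo}.
The original proof uses Patterson--Sullivan measures; see~\cite{yang19,val} for other proofs.
Here we count the factorizations of an element, in the spirit of Haagerup's inequality for hyperbolic groups~\cite{har}.

\begin{lemma} \label{lem:mid}
Let $m$ be the midpoint of a geodesic~$[x,y]$ of~$X$.
If $|xz| \leq R$ and $|yz| \leq R$, then $|mz| \leq R-\frac{1}{2}|xy|+2\delta$.
\end{lemma}

\begin{proof}
Up to exchanging $x$ and~$y$, the point~$m$ lies within distance~$\delta$ of a point~$p$ of a geodesic~$[x,z]$.
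Then $|xp| \geq \frac{1}{2}|xy|-\delta$ and $|mz| \leq \delta+|xz|-|xp|$.
\end{proof}

\begin{proposition} \label{prop:upper}
There is a constant~$C$ such that $b(R) \leq Ce^{\omega R}$ for every $R \geq 0$.
\end{proposition}

\begin{proof}
Set $c=1+2\delta+\Delta$ and
\[
C=\sum_{k=0}^{\infty} b(k+c) \, e^{-2\omega k}.
\]
This series converges because $2\omega>\omega$.

Let $\gamma \in B(2R)$ and let $k$ be the integer part of $R-\frac{1}{2}\|\gamma\|$.
Thus $0 \leq k \leq R$ and $\gamma \in B(2R-2k)$.
Let $\mu \in G$ approximate the midpoint of a geodesic from~$O$ to~$\gamma(O)$.
If $\gamma=\alpha\beta$ with $\alpha,\beta \in B(R)$, then $\alpha(O)$ is within distance~$R$ of both $O$ and~$\gamma(O)$, so $\alpha \in \mu B(k+c)$ by Lemma~\ref{lem:mid}.
Hence $\gamma$ has at most~$b(k+c)$ such factorizations.
Sorting the pairs $(\alpha,\beta) \in B(R) \times B(R)$ by their product, we obtain
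\begin{equation} \label{eq:square}
b(R)^2 \leq \sum_{0 \leq k \leq R} b(2R-2k) \, b(k+c).
\end{equation}

For $s>\omega$, the number $M=\sup_{R \geq 0} b(R)e^{-sR}$ is finite and positive.
By~\eqref{eq:square},
\[
\left( b(R)e^{-sR} \right)^2 \leq M \sum_{0 \leq k \leq R} b(k+c) \, e^{-2sk} \leq MC.
\]
Taking the supremum over~$R$ gives $M^2 \leq MC$.
So $b(R) \leq Ce^{sR}$ for all $R \geq 0$, and it remains to let $s$ tend to~$\omega$.
\end{proof}

\section{Inserting a single element}

Let $N$ be an infinite normal subgroup of~$G$.
Take $\xi$, $\eta$ and~$Z$ as in Lemma~\ref{lem:Z}, and set
\[
L=\max\{\|\xi\|,\|\eta\|\} \qquad \text{and} \qquad a=(9\Delta \card Z)^{-1/2}.
\]

\begin{proposition} \label{prop:key}
For every $R \geq 0$, we have $a\sqrt{R} \; \bar{b}(R) \leq b(R+L+2\Delta)$.
\end{proposition}

\begin{proof}
The $\bar{b}(R)$ cosets which meet~$B(R)$ are disjoint.
So it is enough to show that, for each $\gamma \in B(R)$, the set
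\[
A=N\gamma \cap B(R+L+2\Delta)
\]
has at least $a\sqrt{R}$ elements.
We compare it with the set
\[
U=\{ \alpha \in G \mid \|\alpha\|+\|\alpha^{-1}\gamma\| \leq R+2\Delta \}.
\]

\noindent {\bf Fact 1.} \emph{We have $\card U \geq R/(9\Delta)$.}

\smallskip

There is a geodesic segment of length~$R/3$ starting at~$O$, all of whose points~$x$ satisfy $|Ox|+|x\,\gamma(O)| \leq R$.
Indeed, if $\|\gamma\| \geq R/3$, take the beginning of a geodesic from~$O$ to~$\gamma(O)$.
Otherwise, any segment of length~$R/3$ starting at~$O$ will do by the triangle inequality, and there is one since $X$ is unbounded.
Approximate the points of this segment at distance $0,3\Delta,6\Delta,\dots$ from~$O$ by elements of~$G$.
These elements are distinct, they lie in~$U$, and there are at least $R/(9\Delta)$ of them.

\medskip

\noindent {\bf Fact 2.} \emph{We have $\card U \leq \card Z \cdot (\card A)^2$.}

\smallskip

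For $\alpha \in U$, set
\[
\Phi(\alpha)=\left( \alpha\xi\alpha^{-1}\gamma, \; \alpha\eta\alpha^{-1}\gamma \right).
\]
Both coordinates lie in~$N\gamma$ because $N$ is normal.
Both have norm at most $\|\alpha\|+L+\|\alpha^{-1}\gamma\| \leq R+L+2\Delta$.
Thus $\Phi$ maps~$U$ to~$A \times A$.
If $\Phi(\alpha)=\Phi(\alpha')$, then $\alpha^{-1}\alpha'$ commutes with $\xi$ and with~$\eta$, that is, $\alpha' \in \alpha Z$.
So each fiber of~$\Phi$ has at most $\card Z$ elements.

\medskip

The two facts give $(\card A)^2 \geq a^2R$, as required.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
By Propositions~\ref{prop:lower}, \ref{prop:key} and~\ref{prop:upper}, for every $R \geq 0$,
\[
a\sqrt{R} \, e^{\bar{\omega}(R-2\Delta)} \leq a\sqrt{R} \; \bar{b}(R) \leq b(R+L+2\Delta) \leq Ce^{\omega(R+L+2\Delta)}.
\]
Since $\bar{\omega} \leq \omega$, it follows that
\[
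\sqrt{R} \leq K e^{(\omega-\bar{\omega})R}, \qquad \text{where } K=\frac{C}{a} \, e^{\omega(L+4\Delta)}.
\]
For $R=(eK)^2$, this reads
\begin{equation} \label{eq:gap}
\omega-\bar{\omega} \geq \frac{1}{(eK)^2}.
\end{equation}
In particular, $\bar{\omega}<\omega$.
\end{proof}

\begin{remark}
The bound~\eqref{eq:gap} can be expressed in terms of any element $\xi \in N$ of infinite order.
The ball~$B(3\Delta)$ generates~$G$ by~\eqref{eq:sub}, so we may choose~$\theta$ in this ball in the proof of Lemma~\ref{lem:Z}.
Then $L \leq \|\xi\|+6\Delta$.
Moreover, $\card Z$ is bounded independently of~$N$, because a hyperbolic group has finitely many conjugacy classes of finite subgroups~\cite[III.$\Gamma$.3.2]{bh}.
Hence
\[
\omega(G)-\omega(G/N) \geq c_0 \, e^{-2\omega(G) \, \|\xi\|},
\]
where $c_0>0$ depends only on the action and on the origin.
\end{remark}

\begin{remark}
Hyperbolicity enters the proof only through Lemma~\ref{lem:Z} and Proposition~\ref{prop:upper}.
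The latter does not imply growth tightness by itself.
For instance, the balls of $F_2 \times \Z$ for the standard word metric have at most a constant times~$3^R$ elements, while the quotient by the central subgroup~$\Z$ still has exponential growth rate~$\log 3$.
\end{remark}

\end{document}
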